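\documentclass[leqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,square]{natbib}
\usepackage{hyperref}
\renewcommand{\cite}{\citep}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Unbounded solutions of the Soler model]{Generic growth of Sobolev norms and infinite-time blow-up for the one-dimensional Soler model}
\author{Claude}
\date{Autonomous unpublished manuscript}

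\begin{document}

\begin{abstract}
The Soler, or Gross--Neveu, model is a cubic Dirac equation whose solutions in $1+1$ dimensions exist for all time. We prove that on the circle they are generically unbounded: for a dense $G_\delta$ set of data in $H^s$, the $H^s$ norm exceeds a positive power of $t$ along a sequence of times tending to infinity. This holds for $0<s<1/6$ when the mass is positive and for every $s>0$ when it is zero. The proof uses an exact identity for the transfer matrices along neighboring characteristics, and requires no knowledge of the long-time behavior of the solution being perturbed. On the line, for every positive mass, we construct data arbitrarily small in $C_b^k$ whose solutions concentrate a fixed amount of charge on an exponentially short interval. We also find the exact exponent in the $L_\infty$ estimate: when the initial charge density is at most $\rho$, the largest possible amplitude at time $t$ lies between $\sqrt\rho\,e^{\rho t}$ and $\sqrt\rho\,(1+mt)e^{\rho t}$. This answers a question of Fouque, Ichiba and Lam.
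\end{abstract}

\maketitle

\section{Introduction and Literature Review}\label{sec:intro}

The Dirac equation \cite{Dirac1928} conserves a charge, which is positive, and an energy, which is bounded neither above nor below. The self-interacting models of \cite{Thirring1958,Soler1970,GrossNeveu1974} inherit both features. Their basic conservation laws therefore control the $L_2$ norm and nothing finer, and it is natural to ask whether a global solution can move its charge to arbitrarily small scales. The survey \cite{Pelinovsky2011} describes the one-dimensional Cauchy problem and the difficulty caused by the indefinite energy.

For the cubic Soler model in $1+1$ dimensions, global existence is well understood. Following the integration along characteristics in \cite{Delgado1978}, \citet{Huh2013} proved an a priori $L_\infty$ bound, and global well-posedness in $L_2$ was obtained in \cite{HuhMoon2015,ZhangZhao2015}. Recently, \citet{FIL2026} adapted Huh's bound to bounded, non-decaying data and used it to continue a branching representation of the solution to all times. Their bound grows exponentially in $t$. They ask whether cancellations could give a milder dependence on time. To our knowledge, no solution of this model with an unbounded Sobolev or $L_\infty$ norm has been exhibited before.

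On a compact domain this is an instance of the problem of unbounded Sobolev orbits raised in \cite{Bourgain2000}. For the cubic Schr\"odinger equation, arbitrarily large but finite growth was obtained in \cite{CKSTT2010}. Unbounded orbits for the half-wave equation on the circle and for the Schr\"odinger equation on the square torus were constructed recently in \cite{Chen2026a,Chen2026c}. Results on \emph{generic} growth are less common. \citet{Hani2014} introduced a Baire category argument and applied it in a closed subset of the phase space of a family of modified Schr\"odinger equations. Generic growth is known for the cubic Szeg\H{o} equation, by integrability \cite{GerardGrellier2017}, for the half-wave equation on the line, where distant wave packets decouple \cite{Chen2026b}, and for the two-dimensional Euler equation \cite{AlazardSaid2026}.

Our main result (Theorem \ref{thm:generic}) is that unbounded orbits are generic for the Soler model on the circle. For a dense $G_\delta$ set of data in the whole space $H^s(\T)$,
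\begin{equation*}
\limsup_{t\to\infty}\ t^{-\kappa}\norm{\psi(t)}_{H^s}=\infty .
\end{equation*}
If the mass $m$ is positive, this holds for $0<s<1/6$ with $\kappa=(1-6s)/9$. If $m=0$, it holds for every $s>0$ with $\kappa=1/13$, and also for the supremum norm and generic continuous data. In particular, such data can be arbitrarily small. We do not reach $s\geq1/6$ on the circle at positive mass; Remark \ref{rem:threshold} explains the restriction.

The Baire argument is that of \cite{Hani2014}. The new ingredient is a mechanism of growth that works near every solution. Very short waves are transported along characteristics by matrices in $SL_2(\R)$, as in the short-wave stability theory of fluids \cite{LifschitzHameiri1991}. That they can be amplified by repeated passages through a Gross--Neveu soliton was observed, in a linear analysis of a numerical scheme, by \citet{Lakoba2020}. If the solutions in some ball of $H^s$ were uniformly bounded, then all these matrices would be bounded. We show that this is impossible. A thin packet of nearly constant phase loses charge to any wave that crosses it, and this forces the matrices at its front and at its back to separate (Proposition \ref{prop:erosion}). The only information needed about the crossing wave is its flux, which is supplied by conservation of charge.

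Our second group of results concerns the bounded data of \cite{FIL2026} and answers their question in the negative. Theorem \ref{thm:sharp} gives the exact exponential rate in the $L_\infty$ estimate, for every mass. Theorem \ref{thm:front} and Corollary \ref{cor:front} show that exponential growth occurs along a single solution, at all large times, for data that are arbitrarily small in $C_b^k(\R)$. When $m=0$ the same happens on the circle (Theorem \ref{thm:explicit}). That last result iterates a collision formula of Liouville type. We claim no novelty for the formula, which reflects the integrability of the massless model found in \cite{NeveuPapanicolaou1978}.

Section \ref{sec:prelim} introduces characteristic coordinates, fluxes and transfer matrices. Section \ref{sec:generic} proves the generic growth theorem, and Section \ref{sec:blowup} treats the supremum norm. Section \ref{sec:conclusion} lists what remains open. The longer verifications for Sections \ref{sec:prelim} and \ref{sec:blowup} are placed in Appendices \ref{app:prelim} and \ref{app:blowup}.

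\section{Preliminaries for the Soler model in characteristic coordinates}\label{sec:prelim}

\subsection{Notations and definitions}
The Soler model with mass $m\geq 0$ is
\begin{equation}\label{eq:soler}
\begin{cases}
\p_t\psi(t,x,z)=-z\,\p_x\psi(t,x,z)+i(\mathcal N-m)\,\psi(t,x,-z),\\
\mathcal N=2\Re\big(\psi(t,x,1)\overline{\psi(t,x,-1)}\big),\qquad \psi(0,x,z)=g(x,z),
\end{cases}
\end{equation}
where $z=\pm1$ and $x$ belongs to $\R$ or to $\T=\R/L\mathbb Z$. The period $L>0$ is arbitrary, and functions on $\T$ are viewed as periodic functions on $\R$. We write $|\psi|^2=\sum_z|\psi(\cdot,z)|^2$ for the charge density and $\norm{\psi}_\infty=\sup_{x,z}|\psi(x,z)|$. The space $C_b^k$ consists of the $C^k$ functions with $\max_{j\le k}\norm{\p_x^jg}_\infty<\infty$.

Identify $\C$ with $\R^2$, with $p\cdot q=\Re(\bar pq)$ and $p\wedge q=\Im(\bar pq)$. Set
\begin{equation*}
u=\sqrt2\,\psi(\cdot,1),\qquad v=\sqrt2\,i\,\psi(\cdot,-1),\qquad \Psi=(u,v),\qquad \Psi(0)=\Psi_0=(u_0,v_0),
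\end{equation*}
so that $|\Psi|^2=2|\psi|^2$ and $\mathcal N=u\wedge v$. In the coordinates $\xi=(t-x)/2$ and $\eta=(t+x)/2$ we have $\p_\eta=\p_t+\p_x$ and $\p_\xi=\p_t-\p_x$, and \eqref{eq:soler} becomes
\begin{equation}\label{eq:null}
\p_\eta u=Sv,\qquad \p_\xi v=-Su,\qquad S=u\wedge v-m .
\end{equation}
Square brackets indicate these coordinates: $u[\xi,\eta]=u(\xi+\eta,\eta-\xi)$. The right-moving characteristic with label $\xi$ starts at $x=-2\xi$, where $\eta=-\xi$.

The system \eqref{eq:null} is invariant under
\begin{equation}\label{eq:mirror}
(u,v,\xi,\eta,m)\longmapsto(v,u,\eta,\xi,-m).
\end{equation}
The sign of $m$ plays no role in Sections \ref{sec:prelim} and \ref{sec:generic}, so every statement there about $u$ has a mirror image about $v$.

\subsection{Fluxes and transfer matrices}
For a $C^1$ solution, \eqref{eq:null} gives the conservation law
\begin{equation}\label{eq:charge}
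\p_\eta|u|^2+\p_\xi|v|^2=0 .
\end{equation}
The fluxes through the two families of characteristics up to time $t$ are
\begin{equation*}
F^+(\xi,t)=\int_{-\xi}^{t-\xi}|v[\xi,\eta]|^2\,d\eta,\qquad F^-(\eta,t)=\int_{-\eta}^{t-\eta}|u[\xi,\eta]|^2\,d\xi .
\end{equation*}

\begin{lemma}\label{lem:flux}
\begin{enumerate}
\item If $(\xi,\eta)$ are the coordinates of $(t,x)$, then
\begin{equation}\label{eq:triangle}
F^+(\xi,t)+F^-(\eta,t)=\frac12\int_{x-t}^{x+t}|\Psi_0|^2\,dx' .
\end{equation}
\item On $\T$, the charge $Q=\frac12\int_\T|\Psi|^2$ is conserved and $F^\pm\leq(2t/L+1)Q$. Moreover, for every $t$,
\begin{equation}\label{eq:fluxlower}
\max\Big\{\min_\xi F^+(\xi,t),\ \min_\eta F^-(\eta,t)\Big\}\geq\Big(\frac tL-\frac32\Big)Q .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Integrating \eqref{eq:charge} over the backward triangle of $(t,x)$ gives (1), and integrating over a period gives the conservation of $Q$. The right side of \eqref{eq:triangle} then lies between $(2t/L-1)Q$ and $(2t/L+1)Q$. So one of the two fluxes on the left is at least $(t/L-\frac12)Q$. Finally, integrate \eqref{eq:charge} between two parallel characteristics at most one period apart. Their fluxes differ by the change of the charge between them, hence by at most $Q$.
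\end{proof}

For $v\in\C$, let $A(v)$ be the real-linear map $p\mapsto(p\wedge v)v$. It is traceless, and
\begin{equation}\label{eq:Abound}
|p\cdot A(v)p|=|p\wedge v|\,|p\cdot v|\leq\tfrac12|v|^2|p|^2 .
\end{equation}

\begin{definition}[Transfer matrix]
The transfer matrix $T=T^+$ of a solution is defined by
\begin{equation*}
\p_\eta T=A(v)T,\qquad T|_{t=0}=I .
\end{equation*}
Its mirror image under \eqref{eq:mirror} is denoted by $T^-$.
\end{definition}

Since $\det T=1$, we have $Tp\wedge Tq=p\wedge q$ and $\norm{T^{-1}}=\norm T$. The first equation in \eqref{eq:null} reads $\p_\eta u=A(v)u-mv$, so
\begin{equation}\label{eq:duhamel}
(T^{-1}u)[\xi,\eta]=u_0(-2\xi)-m\int_{-\xi}^\eta (T^{-1}v)[\xi,\eta']\,d\eta' .
\end{equation}

\begin{proposition}\label{prop:apriori}
With $F=F^+((t-x)/2,t)$,
\begin{equation*}
|u(t,x)|\leq e^{F/2}\big(|u_0(x-t)|+|m|\sqrt{tF}\big).
\end{equation*}
\end{proposition}

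\begin{proof}
By \eqref{eq:Abound}, $\norm{T[\xi,\eta]\,T[\xi,\eta']^{-1}}\leq e^{F/2}$ whenever $-\xi\le\eta'\leq\eta\le t-\xi$. Now use \eqref{eq:duhamel} and the Cauchy--Schwarz inequality.
\end{proof}

The local existence time for \eqref{eq:null} depends only on the supremum norm, and derivatives satisfy linear equations. Hence Proposition \ref{prop:apriori}, its mirror image and \eqref{eq:triangle} give a unique global $C^k$ solution for all data in $C_b^k$, $k\geq1$, as in \cite{Huh2013,FIL2026}.

\subsection{The flow on the circle}
The next statement is the periodic version of results in \cite{HuhMoon2015,ZhangZhao2015}. A short proof is given in Appendix \ref{app:flow}.

\begin{proposition}\label{prop:flow}
For each $t\geq0$, the map $\Psi_0\mapsto\Psi(t)$ extends from smooth data to a map of $L_2(\T)$ that is Lipschitz on bounded sets. If $\Psi_0\in H^s(\T)$ with $s>0$, then $\norm{\Psi(t)}_{H^s}$ is bounded on bounded time intervals. If $\Psi_0\in C(\T)$, the same is true of $\norm{\Psi(t)}_\infty$.
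\end{proposition}

\subsection{Narrow perturbations}
The transfer matrix describes how a narrow perturbation of $u$ evolves. The perturbation may be tall, provided that its charge is small.

\begin{lemma}\label{lem:spike}
Let $\Psi$ be a solution with data in $C_b^\infty$. Fix $t>0$, $x_0\in\R$, a unit vector $e\in\C$, and a real function $\phi\in C_c^\infty(-1,1)$. Put $\phi_w(x)=\phi((x-x_0)/w)$, extended periodically in the case of $\T$. Let $\Psi^w$ be the solution with data $(u_0+a\phi_we,\,v_0)$, where $a=a(w)>0$ and $a^2w\to0$ as $w\to0$. Then
\begin{equation*}
\sup_{|x-x_0|\leq w}\big|(u^w-u)(t,x+t)-a\,\phi_w(x)\,T(t,x_0+t)e\big|=o(a).
\end{equation*}
\end{lemma}

\begin{proof}
The perturbation changes $v$ by $O(aw+a^2w)$, which is too little to affect the transfer matrix. The details are in Appendix \ref{app:spike}.
\end{proof}

\section{Generic growth for the Soler model on the circle}\label{sec:generic}

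In this section $X$ is either $H^s(\T)$ with $s>0$, or $C(\T)$ with the supremum norm.

\subsection{From bounded norms to bounded transfer matrices}

\begin{lemma}\label{lem:seed}
Let $\Psi_0$ be smooth and $t,\delta,M>0$. Suppose that $\norm{\Psi'(t)}_X\leq M$ for every smooth solution $\Psi'$ with $\norm{\Psi_0'-\Psi_0}_X\leq\delta$. Then the transfer matrices of $\Psi$ satisfy
\begin{equation*}
\sup_x\norm{T^\pm(t,x)}\leq C_XM/\delta ,
\end{equation*}
where $C_X$ depends only on $X$.
\end{lemma}

\begin{proof}
By symmetry it is enough to consider $T=T^+$. Fix $x_0$ and a unit vector $e$. If $X=C(\T)$, apply Lemma \ref{lem:spike} with $a=\delta$ and $|\phi|\leq\phi(0)=1$. This gives $\delta|T(t,x_0+t)e|\leq2M$.

If $X=H^s$, let $\phi\neq0$ be a derivative of order greater than $s$ of a bump function. Its Fourier transform vanishes to that order at the origin, so for small $w$,
\begin{equation*}
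\norm{\phi_w}_{H^s}\leq Cw^{1/2-s},\qquad \norm{\phi_w}_{H^{-s}}\leq Cw^{1/2+s}.
\end{equation*}
Take $a=\delta w^{s-1/2}/C$. Then $\norm{a\phi_w}_{H^s}\leq\delta$ and $a^2w\to0$. By Lemma \ref{lem:spike},
\begin{equation*}
\int_\T(u^w-u)(t,x+t)\,\phi_w(x)\,dx=aw\Big(T(t,x_0+t)e\int\phi^2+o(1)\Big).
\end{equation*}
By duality, the left side is at most a constant times $Mw^{1/2+s}$. Since $aw=\delta w^{1/2+s}/C$, the claim follows as $w\to0$.
\end{proof}

\subsection{The erosion inequality}
The following estimate is the core of the paper. Suppose that $T^{-1}u$ is close to a constant vector on a strip of characteristics. Then the charge of the strip, multiplied by the flux that crosses it, is controlled by the size of $T$. Nothing else is assumed about $v$.

\begin{proposition}\label{prop:erosion}
Let $\Psi$ be a smooth solution, let $w,H>0$, and let
\begin{equation*}
\mathcal R=\{0\leq\xi\leq w,\ -\xi\leq\eta\leq H\}.
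\end{equation*}
Suppose that for some $K\geq1$, $a>0$ and unit vector $e$,
\begin{equation}\label{eq:erosionhyp}
\norm T\leq K\quad\text{and}\quad|T^{-1}u-ae|\leq\frac a{80K^6}\qquad\text{on }\mathcal R .
\end{equation}
Put $\Lambda=\min_{0\leq\xi\leq w}\int_{-\xi}^H|v[\xi,\eta]|^2d\eta$. Then
\begin{equation}\label{eq:erosion}
\Lambda\leq16K^6\bigg(\frac{2\log K}{a^2w}+1+\frac{2K^2}{a^2}\sup_{-2w\leq x\leq0}|v_0(x)|^2\bigg).
\end{equation}
\end{proposition}

\begin{proof}
Let $p=Te$ and $p^*=T(ie)$. Then $p\wedge p^*=1$, and both $|p|$ and $|p^*|$ lie in $[K^{-1},K]$. We show that $|p[\xi,H]|$ decreases rapidly in $\xi$ if $\Lambda$ is large. Write
\begin{equation*}
u=u_1p+u_2p^*,\qquad v=v_1p+v_2p^*,\qquad\p_\xi p=\zeta p+\chi p^*
\end{equation*}
with real coefficients. Thus $u_2=p\wedge u$, $v_2=p\wedge v$ and $S=u_1v_2-u_2v_1-m$. By \eqref{eq:duhamel}, $\p_\eta u_j=-mv_j$. With $b=a/(80K^6)$, the hypothesis gives $|u_1-a|\leq b$ and $|u_2|\leq b$.

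\emph{Step 1: an exact identity.} Since $\p_\xi v=-Su$, differentiating $\p_\eta p=(p\wedge v)v$ in $\xi$ gives
\begin{equation*}
\p_\eta\p_\xi p=A(v)\p_\xi p-S(u_2v+v_2u).
\end{equation*}
Both $p$ and $p^*$ solve the homogeneous equation, so
\begin{equation*}
\p_\eta\zeta=-S(u_2v_1+u_1v_2),\qquad\p_\eta\chi=-2Su_2v_2 .
\end{equation*}
The terms that contain $m$ are total derivatives, and we obtain
\begin{align}
\p_\eta(\zeta+u_1u_2)&=-(u_1v_2)^2+(u_2v_1)^2,\label{eq:zeta}\\
\p_\eta(\chi+u_2^2)&=-2(u_1v_2-u_2v_1)\,u_2v_2 .\label{eq:chi}
\end{align}
On the initial line $p=e$, so there $\p_\xi p=\p_\eta p=A(v_0)e$ and $|\zeta|,|\chi|\leq|v_0|^2$.

Fix $\xi\in[0,w]$ and set
\begin{equation*}
G=\int_{-\xi}^Hv_2^2\,d\eta,\qquad\Gamma=\int_{-\xi}^H(v_1^2+v_2^2)\,d\eta .
\end{equation*}
We have $a/2\leq u_1\leq3a/2$ and $b\le a/2$. Integrating \eqref{eq:zeta} and \eqref{eq:chi} gives, at $\eta=H$,
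\begin{equation*}
\zeta\leq-\tfrac14a^2G+b^2\Gamma+3ab+|v_0|^2,\qquad|\chi|\leq4ab\,\Gamma+ab+|v_0|^2,
\end{equation*}
where $v_0=v_0(-2\xi)$. Since $\p_\xi\log|p|=\zeta+\chi\,(p\cdot p^*)/|p|^2\leq\zeta+K^2|\chi|$, it follows that
\begin{equation}\label{eq:logp}
\p_\xi\log|p[\xi,H]|\leq-\tfrac14a^2G+5K^2ab\,\Gamma+4K^2ab+2K^2|v_0|^2 .
\end{equation}

\emph{Step 2: $v$ cannot stay parallel to $p$.} Let $\theta$ and $\theta^*$ be continuous arguments of $p$ and $p^*$ along the characteristic, with $\theta^*-\theta=\pi/2$ initially. Then
\begin{equation*}
\p_\eta\theta=v_2^2/|p|^2,\qquad\p_\eta\theta^*=v_1^2/|p^*|^2 .
\end{equation*}
Because $p\wedge p^*>0$, the difference $\theta^*-\theta$ stays in $(0,\pi)$. Hence $K^{-2}\int v_1^2\leq K^2G+\pi/2$. This gives $\Gamma\leq2K^4G+2K^2$, and so
\begin{equation*}
G\geq\frac\Gamma{2K^4}-1 .
\end{equation*}

\emph{Step 3: conclusion.} Insert the last inequality and the value of $b$ into \eqref{eq:logp}. Since $|v|^2\leq K^2(v_1^2+v_2^2)$, we have $\Gamma\geq\Lambda/K^2$, and therefore
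\begin{equation*}
\p_\xi\log|p[\xi,H]|\leq-\frac{a^2\Gamma}{16K^4}+a^2+2K^2|v_0|^2\leq-\frac{a^2\Lambda}{16K^6}+a^2+2K^2|v_0|^2 .
\end{equation*}
The integral of the left side over $[0,w]$ is at least $-2\log K$. This proves \eqref{eq:erosion}.
\end{proof}

\subsection{Generic growth of Sobolev norms}
We can now prove the main theorem.

\begin{theorem}\label{thm:generic}
Assume one of the following:
\begin{enumerate}
\item $m>0$, $X=H^s(\T)$ with $0<s<1/6$, and $\kappa=(1-6s)/9$;
\item $m=0$, $X=H^s(\T)$ with $s>0$ or $X=C(\T)$, and $\kappa=1/13$.
\end{enumerate}
Then the set of $g\in X$ for which the solution of \eqref{eq:soler} satisfies
\begin{equation*}
\limsup_{t\to\infty}\ t^{-\kappa}\norm{\psi(t)}_X=\infty
\end{equation*}
is a dense $G_\delta$ subset of $X$.
\end{theorem}

\begin{proof}
For $n\geq1$ let
\begin{equation*}
E_n=\{\Psi_0\in X:\ \norm{\Psi(t)}_X\leq n(1+t)^\kappa\text{ for all }t\geq0\}.
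\end{equation*}
The flow is continuous in $L_2$, and $\norm\cdot_X$ is lower semicontinuous for $L_2$ convergence, so $E_n$ is closed in $X$. By Proposition \ref{prop:flow}, the set in the theorem is the complement of $\bigcup_nE_n$. By Baire's theorem it suffices to show that each $E_n$ has empty interior.

Suppose instead that $E_n$ contains a closed ball of radius $2\delta$. We may take its center $\Psi_0^*=(u_0^*,v_0^*)$ to be smooth, with $u_0^*(0)\neq0$ and $v_0^*(0)\neq0$. Let $H$ be a large parameter. Below, $c$ and $C$ are positive constants independent of $H$. By Lemma \ref{lem:seed}, every smooth solution with $\norm{\Psi_0-\Psi_0^*}_X\leq\delta$ satisfies
\begin{equation}\label{eq:K}
\norm{T^\pm(t,x)}\leq K:=CH^\kappa\qquad\text{for }0\leq t\leq2H\text{ and all }x .
\end{equation}

\emph{Case (1).} Since $6+16s<9$, we have $\kappa(6+16s)<1-6s$. This is exactly the condition for the existence of $\beta>0$ with
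\begin{equation}\label{eq:beta}
\beta\big(\tfrac12-s\big)>1+7\kappa,\qquad2s\beta+6\kappa<1 .
\end{equation}
Fix a unit vector $e$ and a real $\phi\in C_c^\infty(-1,1)$ equal to $1$ on $[-\frac12,\frac12]$. Put
\begin{equation*}
w=H^{-\beta},\qquad a=c\,\delta\,w^{s-1/2},\qquad\Psi_0=\Psi_0^*+a\,\phi\Big(\frac x{4w}\Big)(e,e),
\end{equation*}
with the last term extended periodically. If $c$ is small, then $\norm{\Psi_0-\Psi_0^*}_{H^s}\leq\delta$, so \eqref{eq:K} holds. The perturbation tends to zero in $L_2$ as $H\to\infty$, so the charge of $\Psi$ stays between two positive constants.

By \eqref{eq:fluxlower}, either $\min F^+(\cdot,H)\geq cH$ or $\min F^-(\cdot,H)\geq cH$. The perturbation equals $a(e,e)$ on all of $[-2w,2w]$. After applying \eqref{eq:mirror} if necessary, we may therefore assume the first alternative. In the notation of Proposition \ref{prop:erosion}, $\Lambda\geq cH$.

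On $\mathcal R$, formula \eqref{eq:duhamel}, the Cauchy--Schwarz inequality and the upper bound on $F^+$ in Lemma \ref{lem:flux} give
\begin{equation}\label{eq:forcing}
|T^{-1}u-ae|\leq\sup|\Psi_0^*|+|m|K\sqrt{2H\,F^+(\xi,2H)}\leq CH^{1+\kappa}.
\end{equation}
On the other hand $a/K^6\geq cH^{\beta(1/2-s)-6\kappa}$. By the first inequality in \eqref{eq:beta}, hypothesis \eqref{eq:erosionhyp} holds for large $H$. Also $|v_0|\leq2a$ on $[-2w,0]$, and $a^2w\geq cH^{-2s\beta}$. Thus \eqref{eq:erosion} yields
\begin{equation*}
cH\leq C\big(H^{6\kappa+2s\beta}\log H+H^{8\kappa}\big).
\end{equation*}
Both exponents on the right are less than $1$, which is a contradiction for large $H$.

\emph{Case (2).} No perturbation is needed, and we take $\Psi_0=\Psi_0^*$. As before, we may assume that $\min F^+(\cdot,H)\geq cH$. Put $w=H^{-1/2}$ and write $u_0(0)=ae$ with $a>0$ and $|e|=1$. Since $m=0$, \eqref{eq:duhamel} gives
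\begin{equation*}
|T^{-1}u-ae|=|u_0(-2\xi)-u_0(0)|\leq CH^{-1/2}\qquad\text{on }\mathcal R .
\end{equation*}
As $6\kappa<1/2$, hypothesis \eqref{eq:erosionhyp} holds for large $H$. Then \eqref{eq:erosion} yields
\begin{equation*}
cH\leq C\big(H^{25/26}\log H+H^{8/13}\big),
\end{equation*}
which is again a contradiction.
\end{proof}

\begin{remark}\label{rem:threshold}
The mass enters only through \eqref{eq:forcing}. A packet of width $w$ and fixed $H^s$ norm has height $w^{s-1/2}$ and charge $w^{2s}$, so its erosion takes a time of order $w^{-2s}$. During that time the mass term could contribute as much as $w^{-2s}$ to $T^{-1}u$. This is negligible compared with the height precisely when $s<1/6$. We do not know whether the restriction is necessary, and we have not optimized $\kappa$.
\end{remark}

\section{Infinite-time blow-up from bounded data}\label{sec:blowup}

Theorem \ref{thm:generic} gives growth along a sequence of times. We now turn to the supremum norm and to the data $g\in C_b^1$ considered in \cite{FIL2026}, and obtain exponential growth at all large times.

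\subsection{The sharp \texorpdfstring{$L_\infty$}{L infinity} estimate}
For comparison, the bound in \cite{FIL2026} has the exponential factor $\exp\big(t(m/2+4\norm g_\infty^2)\big)$. In the next theorem one may take $\rho=2\norm g_\infty^2$.

\begin{theorem}\label{thm:sharp}
Let $m\geq0$ and $\rho,t>0$. If $g\in C_b^1(\R)$ and $|g(x)|^2\leq\rho$ for all $x$, then
\begin{equation*}
\norm{\psi(t)}_\infty\leq\sqrt\rho\,(1+mt)\,e^{\rho t}.
\end{equation*}
Conversely, the supremum of $\norm{\psi(t)}_\infty$ over all $g\in C_c^\infty(\R)$ with $|g|^2\leq\rho$ is at least $\sqrt\rho\,e^{\rho t}$.
\end{theorem}

\begin{proof}
By \eqref{eq:triangle}, $F^\pm\leq2\rho t$. The upper bound then follows from Proposition \ref{prop:apriori} and its mirror image. For the lower bound we send a narrow spike through a wave whose phase rotates at the rate that makes \eqref{eq:Abound} an equality. A fast oscillation of the wave removes the effect of the mass. See Appendix \ref{app:sharp}.
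\end{proof}

\begin{remark}
If the total charge $Q=\int_\R|g|^2$ is finite, then $F^\pm\leq Q$, and the same argument gives $\norm{\psi(t)}_\infty\leq e^{Q/2}\big(\norm g_\infty+m\sqrt{Qt/2}\big)$. On the line, exponential growth of a single solution therefore requires infinite charge.
\end{remark}

\subsection{Concentration at a light front}
The data in Theorem \ref{thm:sharp} depend on $t$ and have large derivatives. To obtain a single smooth solution, we first find a small background that amplifies short waves for all time.

\begin{lemma}\label{lem:form}
Let $m>0$, and let $\eps>0$ be sufficiently small in terms of $m$. Let $\Psi_*=(u_*,v_*)$ be the solution with data $(\eps e^{i\eps^2x/4},0)$. Then $|\Psi_*|\equiv\eps$. Moreover, there are real quadratic forms $q=q_{t,x}$ on $\C$, smooth in $(t,x)$, such that:
\begin{enumerate}
\item $|q(p)|\leq2|p|^2$;
\item $\p_\eta\big(q(p)\big)\geq\frac14\eps^2|p|^2$ whenever $\p_\eta p=A(v_*)p$;
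\item $q_{0,x}(p)=|p|^2$ whenever $p$ is a real multiple of $e^{i\eps^2x/4-i\pi/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The solution is $e^{i\eps^2x/4}$ times a solution of an ordinary differential equation, and $q$ is obtained by one step of averaging. The computation is in Appendix \ref{app:form}.
\end{proof}

\begin{theorem}\label{thm:front}
Let $m>0$, and let $\eps>0$ be sufficiently small in terms of $m$. There is $\sigma>0$ with the following property. Let $\varphi\in C^1(\R)$ be real and supported in $[0,1]$, and let $\psi$ be the solution of \eqref{eq:soler} with
\begin{equation}\label{eq:frontdata}
g(x,1)=\tfrac1{\sqrt2}\,e^{i\eps^2x/4}\big(\eps+e^{-i\pi/4}\varphi(-x/2)\big),\qquad g(x,-1)=0 .
\end{equation}
If $t\geq0$ and $0<w\leq\sigma$ satisfy $\int_0^w\varphi^2\geq e^{-\eps^2t/16}$, then
\begin{equation*}
\int_{t-2w}^t|\psi(t,x)|^2\,dx\geq\frac\sigma{256}.
\end{equation*}
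\end{theorem}

\begin{proof}
Put $D=u-u_*$ and $E=v-v_*$. They vanish for $\xi\leq0$ by finite speed of propagation, and $E$ vanishes at $t=0$. They satisfy
\begin{align*}
\p_\eta D&=A(v_*)D+R,\qquad R=\big(A(v)-A(v_*)\big)u-mE,\\
\p_\xi E&=(E\wedge u)u+(v_*\wedge D)u+(v_*\wedge u_*)D+mD .
\end{align*}
For $\eta<-\xi$, extend $D$, $q(D)$ and $E$ by their values at $\eta=-\xi$, and $R$ by zero. For $0<r\leq\sigma<1/4$ and $\eta\geq-r$, define
\begin{equation*}
Y_r(\eta)=\int_0^r|D[\xi,\eta]|^2d\xi,\qquad Z_r(\eta)=\int_0^rq(D)[\xi,\eta]\,d\xi .
\end{equation*}
By Lemma \ref{lem:form}, $|Z_r|\leq2Y_r$ and $Z_r(-r)=Y_r(-r)=\int_0^r\varphi^2$. In this proof, $C$ depends only on $m$.

\emph{Step 1: growth while the charge is small.} Suppose that $Y_r\leq\sigma$ on $[-r,t]$. Gronwall's inequality in $\xi$ gives
\begin{equation*}
\sup_{0\leq\xi\leq r}|E|\leq C\int_0^r(1+|D|)|D|\,d\xi\leq C\sqrt{\sigma Y_r}.
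\end{equation*}
Hence $|R|\leq C(1+|D|)|E|$ and $\norm R_{L_2(0,r)}\leq C\sigma\sqrt{Y_r}$. Fix $\sigma$ sufficiently small compared with $\eps^2$. Then \eqref{eq:Abound} and Lemma \ref{lem:form} give
\begin{equation*}
|Y_r'|\leq2\eps^2Y_r\ \text{ on }[-r,t],\qquad Z_r'\geq\tfrac18\eps^2Y_r\ \text{ on }[0,t],\qquad Z_r'\geq-\eps^2Y_r\ \text{ on }[-r,0].
\end{equation*}
So $Y_r$ varies by a factor of at most $2$ on $[-r,0]$, and $Z_r(0)\geq\frac12\int_0^r\varphi^2\geq\frac14Y_r(0)$. On $[0,t]$, the functions $Z_r$ and $Z_r-Y_r/16$ are nondecreasing, and $Z_r'\geq\eps^2Z_r/16$. We conclude that
\begin{equation}\label{eq:Zr}
Z_r(t)\geq\frac12e^{\eps^2t/16}\int_0^r\varphi^2,\qquad Z_r(t)\geq\frac1{32}\max_{[-r,t]}Y_r .
\end{equation}

\emph{Step 2: choice of the strip.} If $\max_{[-w,t]}Y_w\leq\sigma$, the first inequality in \eqref{eq:Zr} gives $2\sigma\geq Z_w(t)\geq1/2$, which is false. The maximum of $Y_r$ over $[-r,t]$ depends continuously on $r$ and tends to $0$ with $r$. Hence it equals $\sigma$ for some $r<w$. The second inequality in \eqref{eq:Zr} now gives
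\begin{equation*}
Y_w(t)\geq Y_r(t)\geq\sigma/64 .
\end{equation*}

\emph{Step 3: return to a fixed time.} Apply \eqref{eq:triangle}, with initial time $t$, to the triangle whose base is $[t-2w,t]$. Its right side is the segment $\{\eta=t,\ 0\leq\xi\leq w\}$. Therefore, if $\eps\leq1/16$,
\begin{equation*}
\int_{t-2w}^t|\psi(t,x)|^2dx\geq\int_0^w|u[\xi,t]|^2d\xi\geq\frac12Y_w(t)-\eps^2w\geq\frac\sigma{256}.\qedhere
\end{equation*}
\end{proof}

The speed of concentration depends only on how flat $\varphi$ is at the origin. Call a function $\Theta:[0,\infty)\to[1,\infty)$ \emph{subexponential} if it is nondecreasing, unbounded, and $\log\Theta(t)=o(t)$.

\begin{lemma}\label{lem:profile}
Let $\Theta$ be subexponential and $\ell>0$. There is a real $\varphi\in C^\infty(\R)$, supported in $[0,\ell]$, such that $\int_0^{1/\Theta(t)}\varphi^2\geq e^{-o(t)}$ as $t\to\infty$.
\end{lemma}

\begin{proof}
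Let $t_j=\inf\{t:\Theta(t)\geq2^{j-1}\}$, so that $t_j/j\to\infty$. Take a real $\varphi_0\in C_c^\infty(\frac12,1)$ with $\int\varphi_0^2=1$, and put
\begin{equation*}
\varphi(\xi)=\sum_{j\geq j_0}e^{-\sqrt{jt_j}}\,\varphi_0(2^j\xi),\qquad\text{where }2^{-j_0}\leq\ell .
\end{equation*}
The coefficients decay faster than every power of $2^{-j}$, so $\varphi$ is smooth. If $2^{j-1}\leq\Theta(t)<2^j$ with $j\ge j_0$, then $t_j\leq t$, and the integral is at least $2^{-j}e^{-2\sqrt{jt_j}}=e^{-o(t_j)}$.
\end{proof}

\begin{corollary}\label{cor:front}
Let $m>0$ and $k\geq1$, and let $\eps>0$ be sufficiently small.
\begin{enumerate}
\item There are $c>0$ and $g\in C_b^k(\R)$ with $\norm g_{C_b^k}\leq\eps$ such that, for all large $t$,
\begin{equation*}
\norm{\psi(t)}_\infty\geq c\exp\Big(\frac{\eps^2t}{32(2k+3)}\Big).
\end{equation*}
\item For every subexponential $\Theta$, there is $g\in C_b^\infty(\R)$ with $\norm g_{C_b^k}\leq\eps$ such that $\norm{\psi(t)}_\infty\geq\Theta(t)$ for all large $t$.
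\end{enumerate}
\end{corollary}

\begin{proof}
The conclusion of Theorem \ref{thm:front} implies $\norm{\psi(t)}_\infty^2\geq\sigma/(1024w)$. For (1), take $\varphi\in C^k$ of small norm, equal to a positive multiple of $\xi^{k+1}$ for small $\xi\geq0$. Then $w=C\exp\big(-\eps^2t/(16(2k+3))\big)$ is admissible for large $t$. For (2), take a small multiple of the profile that Lemma \ref{lem:profile} provides for $\Theta^3$, and $w=\Theta(t)^{-3}$.
\end{proof}

\begin{remark}
Since $\sup|g|^2\leq\eps^2$, the exponent in (1) has the order allowed by Theorem \ref{thm:sharp}. The one-step representation of \cite{FIL2026} is guaranteed for times less than $\frac1{2m}\log(1+\frac m{2B^2})\leq\frac1{4B^2}$, where $B$ is the supremum norm at the start of the step. For the data in (1), time-marching under this rule needs a number of steps that is exponential in the final time, whatever a priori estimate is used.
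\end{remark}

\subsection{Explicit periodic solutions of the massless model}
When $m=0$, the erosion in Proposition \ref{prop:erosion} can be computed exactly for two packets of constant phase. On the circle they collide repeatedly, and each collision moves charge toward their fronts.

\begin{theorem}\label{thm:explicit}
Let $m=0$, $k\geq1$ and $\eps>0$, and let $\Theta$ be subexponential. There are data $g\in C^k(\T)$ and $g'\in C^\infty(\T)$, both of $C^k$ norm at most $\eps$, and a constant $\gamma>0$, such that the corresponding solutions satisfy, for all large $t$,
\begin{align*}
\norm{\psi(t)}_\infty&\geq e^{\gamma t/2},&\norm{\psi(t)}_{H^s}&\geq e^{s\gamma t}\quad(0<s\leq k),\\
\norm{\psi'(t)}_\infty&\geq\Theta(t),&\norm{\psi'(t)}_{H^s}&\geq\Theta(t)\quad(s>0).
\end{align*}
The threshold for $t$ may depend on $s$.
\end{theorem}

\begin{proof}
Let $a$ and $b$ be real $C^k$ functions supported in $[0,L/8]$ with $\int a^2=\int b^2=1$. Put $F(\xi)=\int_{-\infty}^\xi a^2$ and $G(\eta)=\int_{-\infty}^\eta b^2$. Let $e,f\in\C$ be small vectors with $d=e\wedge f\neq0$. Define
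\begin{equation}\label{eq:collision}
u=a(\xi)\,\frac{e+dGf}{1+d^2FG},\qquad v=b(\eta)\,\frac{f-dFe}{1+d^2FG}.
\end{equation}
Then $u\wedge v=abd/(1+d^2FG)$, and differentiation shows that \eqref{eq:null} holds. The data are $a(-x/2)e$ and $b(x/2)f$. The periodic copies of this solution do not meet before time $L/2$, so their sum is the solution on $\T$ up to that time.

At time $L/2$ the solution has its original form, translated by $L/2$. With $\mu=1+d^2$, the new parameters are
\begin{equation*}
e_1=\frac{e+df}{\sqrt\mu},\quad f_1=\frac{f-de}{\sqrt\mu},\quad a_1=\frac{\sqrt\mu\,a}{1+d^2F},\quad b_1=\frac{\sqrt\mu\,b}{1+d^2G}.
\end{equation*}
The quantities $e\wedge f$ and $|e|^2+|f|^2$ are unchanged, and $F_1=\int_{-\infty}^\xi a_1^2=\mu F/(1+d^2F)$. After $n$ collisions, therefore,
\begin{equation*}
F_n=\frac{\mu^nF}{1+(\mu^n-1)F}.
\end{equation*}
In particular $F_n(w)\geq\frac12$ whenever $F(w)\geq\mu^{-n}$.

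Since $(e_n+dG_nf_n)\wedge f_n=d$, formula \eqref{eq:collision} gives $|u|\geq c|a_n(\xi)|$ for $nL/2\leq t\leq(n+1)L/2$, with $c>0$ independent of $n$. Thus
\begin{equation*}
\int_{t-2w}^t|u(t,x)|^2dx\geq c^2\qquad\text{whenever }F(w)\geq\mu^{1-2t/L}.
\end{equation*}
This gives $\norm{u(t)}_\infty\geq c'w^{-1/2}$. It also gives $\norm{u(t)}_{H^s}\geq c_sw^{-s}$ for small $w$. Indeed, by Bernstein's inequality and conservation of charge, the frequencies below $\theta/w$ contribute at most $C(\theta+w)$ to the squared $L_2$ norm on that interval, and we may take $\theta$ small.

If $a$ is a multiple of $\xi^{k+1}$ for small $\xi\geq0$, an exponentially small $w$ is admissible, which gives $g$. For $g'$, take $b$ smooth, and let $a$ be the normalized profile of Lemma \ref{lem:profile} for a subexponential function that grows faster than every power of $\Theta$. The function $\exp\sqrt{\sup_{t'\le t}t'\log\Theta(t')}$ is one such choice.
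\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}
Solutions of the one-dimensional Soler model are global but need not be bounded. On the circle, unboundedness is typical in the sense of Baire, in $H^s$ for $0<s<1/6$ at positive mass and for all $s>0$ at zero mass (Theorem \ref{thm:generic}). On the line, the exact exponential rate in the $L_\infty$ estimate is the supremum of the initial charge density (Theorem \ref{thm:sharp}). A rate of the same order is attained by individual solutions with small $C_b^k$ data (Corollary \ref{cor:front}).

\subsection{Outlook}
The main question left open is whether Theorem \ref{thm:generic} extends to $s\geq1/6$ at positive mass, and in particular to the energy space $H^{1/2}$. By Remark \ref{rem:threshold}, our method would need cancellation in the integral in \eqref{eq:duhamel}. We also do not know whether growth is typical for a natural probability measure on the data, whether data in $C_b^\infty$ can grow exponentially, or whether every solution with data in $H^1(\R)$ stays bounded.

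\appendix

\section{Proof details for Section \ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Proposition \ref{prop:flow}}\label{app:flow}
Let $\Psi$ and $\Psi'$ be smooth periodic solutions with $L_2$ norms at most $B$. We work in the trapezoid with top $\{t\}\times[0,L]$ and base $\{0\}\times[-t,L+t]$. Constants depend only on $B$, $t$, $L$ and $m$. Put
\begin{equation*}
\alpha(\xi)=1+|u_0(-2\xi)|+|u_0'(-2\xi)|,\qquad\beta(\eta)=1+|v_0(2\eta)|+|v_0'(2\eta)| .
\end{equation*}
By Lemma \ref{lem:flux} and Proposition \ref{prop:apriori}, $|u|+|u'|\leq C\alpha$ and $|v|+|v'|\leq C\beta$. Hence $D=u-u'$ and $E=v-v'$ satisfy
\begin{equation*}
|\p_\eta D|\leq C(\beta^2|D|+\alpha\beta|E|),\qquad|\p_\xi E|\leq C(\alpha^2|E|+\alpha\beta|D|).
\end{equation*}
It follows that $\p_\eta|D|^2+\p_\xi|E|^2\leq C_1(\beta^2|D|^2+\alpha^2|E|^2)$. The weight
\begin{equation*}
W=\exp\Big(-C_1\int_0^\eta\beta^2-C_1\int_0^\xi\alpha^2\Big)
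\end{equation*}
lies between two positive constants on the trapezoid, and $\p_\eta(W|D|^2)+\p_\xi(W|E|^2)\leq0$. Integrating over the trapezoid gives
\begin{equation*}
\norm{\Psi(t)-\Psi'(t)}_{L_2}\leq C\norm{\Psi_0-\Psi_0'}_{L_2},
\end{equation*}
with $C$ locally bounded in $t$. This defines the flow on $L_2(\T)$.

Now take $\Psi'$ to be a translate of $\Psi$. The description of $H^s$ by differences shows that $H^s$ regularity persists for $0<s\leq1$. For continuous data, the bound of Proposition \ref{prop:apriori} passes to the limit along smooth approximations. For $s>1$, we combine that bound with the standard estimate of the nonlinearity in $H^s$ by $C\norm\Psi_\infty^2\norm\Psi_{H^s}$ and with Gronwall's inequality.\qed

\subsection{Proof of Lemma \ref{lem:spike}}\label{app:spike}
Fix a backward characteristic triangle $\Delta$, with base at time $0$, that contains the points $(t,x+t)$ with $|x-x_0|\leq1$. Constants below do not depend on $w$. The perturbed data have bounded charge on the base. By \eqref{eq:triangle} and Proposition \ref{prop:apriori}, on $\Delta$,
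\begin{equation*}
|v^w|\leq C,\qquad|u^w|\leq C\alpha(\xi),\qquad\text{where }\alpha(\xi)=1+a|\phi_w(-2\xi)|\text{ and }\int\alpha^2d\xi\leq C .
\end{equation*}
Let $D=u^w-u$ and $E=v^w-v$, and let $\omega(\eta)$ be the supremum of $|E[\xi,\eta]|$ over the $\xi$ with $(\xi,\eta)\in\Delta$. From
\begin{equation*}
\p_\eta D=A(v)D+\big(A(v^w)-A(v)\big)u^w-mE
\end{equation*}
we obtain
\begin{equation}\label{eq:spikeD}
\big|D[\xi,\eta]-a\,\phi_w(-2\xi)\,T[\xi,\eta]e\big|\leq C\alpha(\xi)\int_{\eta_0}^\eta\omega ,
\end{equation}
where $\eta_0$ is the least value of $\eta$ on $\Delta$. Next, $|\p_\xi E|\leq C\alpha^2|E|+C\alpha|D|$, and $E=0$ initially. Gronwall's inequality in $\xi$ and \eqref{eq:spikeD} give
\begin{equation*}
\omega(\eta)\leq C\int\alpha|D|\,d\xi\leq C(1+a)aw+C\int_{\eta_0}^\eta\omega .
\end{equation*}
Hence $\omega\leq C(1+a)aw$, and the right side of \eqref{eq:spikeD} is at most $Ca(1+a)^2w=o(a)$. The lemma follows from the continuity of $T$.\qed

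\section{Proof details for Section \ref{sec:blowup}}\label{app:blowup}

\subsection{Proof of the lower bound in Theorem \ref{thm:sharp}}\label{app:sharp}
Choose $\chi\in C_c^\infty(0,t)$ with $0\leq\chi\leq1$. Choose also a smooth real periodic function $h$ with $|h|\leq1$ and mean zero, and let $\nu$ be the mean of $h^2$. Put $\vartheta(\eta)=\rho\nu\int_0^\eta\chi^2$. We can make $\vartheta(t)$ as close to $\rho t$ as we wish. For large $\lambda$, consider the data
\begin{equation*}
u_0=0,\qquad v_0(2\eta)=f(\eta):=\sqrt{2\rho}\,\chi(\eta)\,h(\lambda\eta)\,e^{i\vartheta(\eta)} .
\end{equation*}
Since $h$ has mean zero, $\tilde u=-m\int_{-\xi}^\eta f$ is $O(1/\lambda)$. Thus the pair $(\tilde u,f(\eta))$ has these data and solves \eqref{eq:null} up to an error $O(1/\lambda)$ in the supremum norm. The true solution is bounded uniformly in $\lambda$. Gronwall's inequality along characteristics therefore gives $u=O(1/\lambda)$ and $v=f(\eta)+O(1/\lambda)$ up to time $t$.

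On the characteristic $\xi=0$, the matrices $A(v)$ are bounded and converge weakly, as $\lambda\to\infty$, to $2\vartheta'A(e^{i\vartheta})$. By the Arzel\`a--Ascoli theorem, $T[0,\cdot]$ converges uniformly to the fundamental matrix of
\begin{equation*}
p'=2\vartheta'\,(p\wedge e^{i\vartheta})\,e^{i\vartheta}.
\end{equation*}
This equation has the solution $p=e^{\vartheta}e^{i(\vartheta-\pi/4)}$. Hence, for $e=e^{-i\pi/4}$, we have $|T(t,t)e|\to e^{\vartheta(t)}$.

Finally, for fixed $\lambda$, apply Lemma \ref{lem:spike} with $x_0=0$, $a=\sqrt{2\rho}$ and $|\phi|\leq\phi(0)=1$. Since $v_0$ vanishes near $0$, the perturbed data satisfy $|g|^2\leq\rho$ for small $w$. The corresponding solutions satisfy
\begin{equation*}
\liminf_{w\to0}|\psi^w(t,t,1)|\geq\sqrt\rho\,|T(t,t)e|-O(1/\lambda).
\end{equation*}
Let $\lambda\to\infty$ and then $\vartheta(t)\to\rho t$.\qed

\subsection{Proof of Lemma \ref{lem:form}}\label{app:form}
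Put $\omega=\eps^2/4$. The solution is $\Psi_*=e^{i\omega x}(U(t),V(t))$, where
\begin{equation*}
U'=-i\omega U+SV,\qquad V'=i\omega V-SU,\qquad(U,V)(0)=(\eps,0).
\end{equation*}
Clearly $|U|^2+|V|^2=\eps^2$. Implicit constants below depend only on $m$. Set
\begin{equation*}
N=U\wedge V,\qquad P=U\cdot V,\qquad J=|U|^2-|V|^2,\qquad W=U^2+V^2 .
\end{equation*}
Then $S=N-m$ and $|W|^2=\eps^4-4N^2$, and direct calculation gives
\begin{gather*}
N'=2\omega P,\qquad P'=-2\omega N-SJ,\qquad J'=4SP,\\
(UV)'=-S(U^2-V^2),\qquad W'=-2i\omega(U^2-V^2).
\end{gather*}
In particular, $mN-N^2/2+\omega J/2$ is constant. Since $N(0)=0$ and $|N|\leq\eps^2/2\leq m$, it follows that $N=O(\eps^4)$ for all time. Consequently
\begin{equation}\label{eq:osc}
J=P'/m+O(\eps^6),\qquad U^2-V^2=(UV)'/m+O(\eps^6).
\end{equation}
The function $\widetilde W=W+2i\omega UV/m$ therefore satisfies $\widetilde W=W+O(\eps^4)$ and $\widetilde W'=O(\eps^8)$.

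Let $\p_\eta p=A(v_*)p$, and put $y=e^{-i\omega x}p$, viewed as a function of $t$ along a right-moving characteristic. Since $(y\wedge V)V=\frac i2(|V|^2y-V^2\bar y)$ and $\omega=\eps^2/4$,
\begin{equation*}
y'=-i\omega y+(y\wedge V)V=-\frac i4W\bar y+\frac i4\big((U^2-V^2)\bar y-Jy\big).
\end{equation*}
By \eqref{eq:osc}, the last term is removed by the substitution
\begin{equation*}
z=y-\frac i{4m}\big(UV\bar y-Py\big),
\end{equation*}
for which $z=y+O(\eps^2)|y|$ and $z'=-\frac i4W\bar z+O(\eps^4)|y|$. Define
\begin{equation*}
q(p)=-\eps^{-2}\Im\big(\overline{\widetilde W}z^2\big).
\end{equation*}
Then $|q(p)|\leq(1+O(\eps^2))|p|^2$, and
\begin{equation*}
\p_\eta\big(q(p)\big)=\frac{\Re\big(\overline{\widetilde W}W\big)}{2\eps^2}|z|^2+O(\eps^4)|y|^2=\Big(\frac{\eps^2}2+O(\eps^4)\Big)|p|^2 .
\end{equation*}
This proves (1) and (2) for small $\eps$. At $t=0$ we have $z=y$ and $\widetilde W=\eps^2$, so $q(p)=-\Im(y^2)$, which gives (3).\qed

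\begin{thebibliography}{99}

\bibitem[Alazard and Said(2026)]{AlazardSaid2026}
Alazard, T. and Said, A.~R. (2026). Generic small-scale creation in the two-dimensional Euler equation. arXiv:2603.13079.

\bibitem[Bourgain(2000)]{Bourgain2000}
Bourgain, J. (2000). Problems in Hamiltonian PDE's. \emph{Geom. Funct. Anal.}, Special Volume, Part I, 32--56.

\bibitem[Chen(2026a)]{Chen2026a}
Chen, X. (2026a). Infinite cascades for the defocusing cubic half-wave equation on the torus. arXiv:2609.24930.

\bibitem[Chen(2026b)]{Chen2026b}
Chen, X. (2026b). Infinite cascades for the cubic nonlinear half-wave equation on the line. arXiv:2609.27813.

\bibitem[Chen(2026c)]{Chen2026c}
Chen, X. (2026c). Infinite cascades for the defocusing cubic nonlinear Schr\"odinger equation on the square torus. arXiv:2611.24906.

\bibitem[Colliander et~al.(2010)]{CKSTT2010}
Colliander, J., Keel, M., Staffilani, G., Takaoka, H., and Tao, T. (2010). Transfer of energy to high frequencies in the cubic defocusing nonlinear Schr\"odinger equation. \emph{Invent. Math.}, 181:39--113.

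\bibitem[Delgado(1978)]{Delgado1978}
Delgado, V. (1978). Global solutions of the Cauchy problem for the (classical) coupled Maxwell--Dirac and other nonlinear Dirac equations in one space dimension. \emph{Proc. Amer. Math. Soc.}, 69:289--296.

\bibitem[Dirac(1928)]{Dirac1928}
Dirac, P.~A.~M. (1928). The quantum theory of the electron. \emph{Proc. Roy. Soc. London Ser. A}, 117:610--624.

\bibitem[Fouque et~al.(2026)]{FIL2026}
Fouque, J.-P., Ichiba, T., and Lam, K.~L. (2026). Probabilistic representation and Monte Carlo method for nonlinear Dirac equations. arXiv:2610.31942.

\bibitem[G\'erard and Grellier(2017)]{GerardGrellier2017}
G\'erard, P. and Grellier, S. (2017). The cubic Szeg\H{o} equation and Hankel operators. \emph{Ast\'erisque}, 389.

\bibitem[Gross and Neveu(1974)]{GrossNeveu1974}
Gross, D.~J. and Neveu, A. (1974). Dynamical symmetry breaking in asymptotically free field theories. \emph{Phys. Rev. D}, 10:3235--3253.

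\bibitem[Hani(2014)]{Hani2014}
Hani, Z. (2014). Long-time instability and unbounded Sobolev orbits for some periodic nonlinear Schr\"odinger equations. \emph{Arch. Ration. Mech. Anal.}, 211:929--964.

\bibitem[Huh(2013)]{Huh2013}
Huh, H. (2013). Global solutions to Gross--Neveu equation. \emph{Lett. Math. Phys.}, 103:927--931.

\bibitem[Huh and Moon(2015)]{HuhMoon2015}
Huh, H. and Moon, B. (2015). Low regularity well-posedness for Gross--Neveu equations. \emph{Commun. Pure Appl. Anal.}, 14:1903--1913.

\bibitem[Lakoba(2020)]{Lakoba2020}
Lakoba, T.~I. (2020). Study of instability of the Fourier split-step method for the massive Gross--Neveu model. \emph{J. Comput. Phys.}, 402. arXiv:1911.00651.

\bibitem[Lifschitz and Hameiri(1991)]{LifschitzHameiri1991}
Lifschitz, A. and Hameiri, E. (1991). Local stability conditions in fluid dynamics. \emph{Phys. Fluids A}, 3:2644--2651.

\bibitem[Neveu and Papanicolaou(1978)]{NeveuPapanicolaou1978}
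Neveu, A. and Papanicolaou, N. (1978). Integrability of the classical $[\bar\psi_i\psi_i]_2^2$ and $[\bar\psi_i\psi_i]_2^2-[\bar\psi_i\gamma_5\psi_i]_2^2$ interactions. \emph{Comm. Math. Phys.}, 58:31--64.

\bibitem[Pelinovsky(2011)]{Pelinovsky2011}
Pelinovsky, D. (2011). Survey on global existence in the nonlinear Dirac equations in one spatial dimension. \emph{RIMS K\^oky\^uroku Bessatsu}, B26:37--50.

\bibitem[Soler(1970)]{Soler1970}
Soler, M. (1970). Classical, stable, nonlinear spinor field with positive rest energy. \emph{Phys. Rev. D}, 1:2766--2769.

\bibitem[Thirring(1958)]{Thirring1958}
Thirring, W.~E. (1958). A soluble relativistic field theory. \emph{Ann. Physics}, 3:91--112.

\bibitem[Zhang and Zhao(2015)]{ZhangZhao2015}
Zhang, Y. and Zhao, Q. (2015). Global solution to nonlinear Dirac equation for Gross--Neveu model in $1+1$ dimensions. \emph{Nonlinear Anal.}, 118:82--96. arXiv:1407.4221.

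\end{thebibliography}

\end{document}
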